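\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ginf}{\mathcal{G}^\infty}
\newcommand{\X}{\mathcal{X}}
\newcommand{\St}{\widetilde{\mathcal{S}}}
\newcommand{\Cc}{\mathcal{C}^\infty_{\mathrm{c}}}
\newcommand{\WF}{\mathrm{WF}}
\newcommand{\csupp}{\mathrm{cone\,supp}\,}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\lara}[1]{\langle #1\rangle}

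\begin{document}

\title{\bf Optimal Wave Front Set Bounds\\ for Generalized Oscillatory Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best possible bounds for the $\G$- and $\Ginf$-wave front sets of oscillatory integrals with phase function and amplitude of Colombeau type. No non-degeneracy is assumed. For a polyhomogeneous amplitude, the bound consists of the covectors at which the amplitude is not flat with respect to the fibre gradient of the phase. It is attained after multiplying the amplitude by a factor that equals $1$ up to arbitrarily low order. We also find the optimal bound in terms of the conic support of an arbitrary amplitude, and all $\G$-wave front sets that a given phase function can produce. The main tool is a converse of the principle of non-stationary phase for sequences of phases and amplitudes.
\end{abstract}

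\setcounter{section}{-1}
\section{Introduction}

When a hyperbolic equation with non-smooth coefficients is solved in a Colombeau algebra, the kernel of the solution operator is typically an oscillatory integral
\[
I_\phi(a)=(2\pi)^{-p}\int_{\R^p}e^{i\phi(y,\theta)}a(y,\theta)\,d\theta
\]
in which both $\phi$ and $a$ depend on a regularization parameter $\eps$. Such integrals were introduced by Garetto, H\"ormann and Oberguggenberger \cite{GHO} as functionals on the algebra $\G_{\mathrm c}(\Om)$. Their singularities are measured by the two wave front sets $\WF_\G$ and $\WF_{\Ginf}$ of \cite{G06}.

The main result of \cite{GHO}, Theorem 4.11, extends H\"ormander's inclusion \cite{H71} to this setting. It states that $\WF_\G I_\phi(a)\subseteq W_{\phi,a}$ and, for slow scale phase functions and regular amplitudes, that $\WF_{\Ginf}I_\phi(a)\subseteq W^{\rm sc}_{\phi,a}$. These sets are recalled in Section 1. The same bounds are used in \cite[Theorem 6.7]{G09} and \cite[Section 4]{GO}, and we know of no later improvement. They lose information in two ways. First, the conditions $\nabla_\theta\phi=0$ and $\xi=\nabla_y\phi$ are tested separately, so they may be met at different values of $\eps$. Second, the order to which the amplitude vanishes where the phase is stationary plays no role.

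In this paper we replace both sets by smaller sets $\Lambda_\G(\phi,a)$ and $\Lambda_{\Ginf}(\phi,a)$, under the same hypotheses, and prove matching lower bounds. For a classical amplitude $a\sim\sum a_j$, a covector lies outside these sets exactly when microlocally
\[
|a_{j,\eps}|\le\eps^{-N}|\nabla_\theta\phi_\eps|^l\qquad\text{for all $j$ and $l$,}
\]
up to negligible errors. Here $N$ may depend on $j$ and $l$ in the case of $\G$, and may not in the case of $\Ginf$. We show that this condition is \emph{necessary and sufficient} for the microlocal regularity of $I_\phi(ba)$ for all symbols $b$, and that a single elliptic factor $b$ produces the whole bound (Theorem \ref{main}). For arbitrary amplitudes we obtain the optimal bound in terms of $\phi$ and the conic support. Every closed conic subset of the $\G$-version of this bound is itself the wave front set of some $I_\phi(a)$ (Theorem \ref{support}).

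The difficulty lies in the lower bounds. The phase may be arbitrarily degenerate, it changes with $\eps$, its critical points are only approximate, and the amplitude may tend to zero at them. Conditions excluding rapid decrease for a fixed smooth phase were given by Soga \cite{So}. For a fixed real analytic phase with a critical point, Jeddi \cite{Je}, building on Malgrange \cite{Ma}, proved Palamodov's conjecture that \emph{some} amplitude gives an integral which is not rapidly decreasing; see also \cite{Ba}. We need a statement that is uniform in a smooth phase and concerns the multiples of a \emph{given} amplitude. Our proof uses three known ideas: the dual Lefschetz thimble of a real saddle meets the real space once (see \cite{Ph,CF}), the Morse index argument of Andreotti and Frankel \cite{AF}, and the weighted integral kernels of Berndtsson and Andersson \cite{BA}. We add a continuity argument in the frequency, which moves the thimble away from the zeros of the amplitude.

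Section 1 collects the background. Section 2 gives a lower bound for polynomial phases and amplitudes, with an exponent independent of their degree. Section 3 derives the converse of non-stationary phase. Section 4 contains the results on wave front sets. It ends with examples showing that the improvement is strict already for the transport equation, and that the slow scale and classicality hypotheses cannot be omitted where they are made.

\section{Basic notions: generalized phase functions and wave front sets}

\subsection{Phase functions and amplitudes}
We follow \cite{GHO}. All estimates on nets refer to $\eps\to0$. A net of numbers is \emph{moderate} if it is $O(\eps^{-N})$ for some $N$, \emph{negligible} if it is $O(\eps^q)$ for all $q$, and of \emph{slow scale} if it is $O(\eps^{-\eta})$ for all $\eta>0$.

Let $\Om\subseteq\R^n$ be open. A \emph{generalized phase function} is represented by a net of real functions $\phi_\eps(y,\theta)$, smooth on $\Om\times(\R^p\setminus0)$ and positively homogeneous of degree $1$ in $\theta$. For $|\theta|=1$ and $y$ in a compact set, $1/|\nabla\phi_\eps|$ and each derivative of $\phi_\eps$ are bounded by moderate nets. If slow scale nets suffice, $\phi$ is a \emph{slow scale} phase function.

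Let $0<\rho\le1$ and $0\le\delta<1$. The space $\St^m_{\rho,\delta}$ consists of the nets in $S^m_{\rho,\delta}(\Om\times\R^p)$ with moderate seminorms, modulo those with negligible seminorms. We write $\St^m=\St^m_{1,0}$. A symbol is \emph{regular} if over each compact set all its seminorms are $O(\eps^{-N})$ with one $N$. The set $\csupp a\subseteq\Om\times(\R^p\setminus0)$ consists of the points that have no conic neighborhood on which $a$ is negligible.

We call $a\in\St^m$ \emph{classical} if there are nets $a_{j,\eps}$, homogeneous of degree $m-j$ in $\theta$, such that $a_\eps-\sum_{j<J}a_{j,\eps}$ is moderate in $S^{m-J}$ on $|\theta|\ge1$ for every $J$. It is \emph{regular classical} if over each compact set one exponent $N$ serves for all $J$ and all seminorms.

\paragraph{The two cases.} The letter $\X$ stands for $\G$ or $\Ginf$.
\begin{itemize}
\item In the case $\X=\G$, phase functions and symbols are arbitrary, \emph{admissible} means moderate, and $[l\,|\,N]$ abbreviates $\forall l\,\exists N$.
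\item In the case $\X=\Ginf$, phase functions are of slow scale, symbols are regular, and classical means regular classical. Here \emph{admissible} means of slow scale, and $[l\,|\,N]$ abbreviates $\exists N\,\forall l$.
\end{itemize}
Over each relatively compact subset of $\Om$ there is an admissible net $\omega_\eps\ge1$ such that
\begin{equation}\label{omega}
|\nabla_y\phi_\eps|\le\omega_\eps|\theta|,\qquad
|\nabla_\theta\phi_\eps|\le1/\omega_\eps\ \Longrightarrow\ |\nabla_y\phi_\eps|\ge|\theta|/\omega_\eps.
\end{equation}

\subsection{Wave front sets}
The functional $T=I_\phi(a)$ is defined by the net of distributions $T_\eps=I_{\phi_\eps}(a_\eps)$ and is basic in the sense of \cite{G06}. It does not change if $a_\eps$ is modified by a net that is negligible in some $S^{m'}_{\rho,\delta}$; see \cite[Section 2]{GHO}. For $\chi\in\Cc(\Om)$ put $\widehat T^\chi_\eps(\xi)=T_\eps(\chi e^{-iy\xi})$.

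We use Garetto's criterion \cite{G06}, as recalled in \cite[Subsection 1.5]{GHO}. One has $(x_0,\xi_0)\notin\WF_\X T$ if and only if there are $\chi$ with $\chi(x_0)=1$, a conic neighborhood $\Gamma$ of $\xi_0$, and a representative $(g_\eps)_\eps$ of the tempered generalized function $[(\widehat T^\chi_\eps)_\eps]$ such that
\[
[l\,|\,N]\qquad\sup_{\xi\in\Gamma}\lara{\xi}^l|g_\eps(\xi)|=O(\eps^{-N}).
\]
Two representatives differ by $O(\eps^q\lara{\xi}^C)$ for some $C$ and all $q$. Convolution with a Schwartz function preserves this property, and it preserves the decay of $g_\eps$ on a smaller cone. Hence a point outside $\WF_\X T$ has a conic neighborhood $U\times\Gamma$ such that for \emph{every} $\chi\in\Cc(U)$
\begin{equation}\label{test}
[l\,|\,N]\ \forall q\qquad\sup_{\xi\in\Gamma,\ |\xi|\le\eps^{-q}}\lara{\xi}^l|\widehat T^\chi_\eps(\xi)|=O(\eps^{-N}).
\end{equation}

We write $W_\X(\phi,a)$ for the sets $W_{\phi,a}$ and $W^{\rm sc}_{\phi,a}$ of \cite{GHO}. Let $C_\X(\phi)$ be the set of points $(x,\theta)$ that have no conic neighborhood on which $1/|\nabla_\theta\phi_\eps|$ has an admissible bound. Then $(x_0,\xi_0)\notin W_\X(\phi,a)$ means that the reciprocal of
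\begin{equation}\label{old}
\inf\Big\{\frac{|\xi-\nabla_y\phi_\eps(y,\theta)|}{|\xi|+|\theta|}:\ (y,\xi)\in U\times\Gamma,\ (y,\theta)\in V\Big\}
\end{equation}
is admissible for some open conic neighborhoods $U\times\Gamma$ of $(x_0,\xi_0)$ and $V$ of $C_\X(\phi)\cap\csupp a$, with $V$ meeting $U\times\R^p$. In particular $W_\X(\phi,a)$ is closed.

\subsection{Chains of bounded volume}
Chains are finite singular chains with integer coefficients, and $|K|$ denotes the carrier of $K$. For a $\mathcal C^1$ chain, $\vol K$ is the sum of the volumes of its simplices, weighted by the absolute values of the coefficients. \emph{Definable} refers to the real field with the exponential function, which is o-minimal \cite{Wi}. The following is a standard consequence of o-minimality.

\begin{lemma}\label{omin}
Let $Y_t\subseteq X_t$ be a definable family of pairs of compact subsets of a fixed Euclidean ball, and let $d\in\N$. There is a constant $C$ such that each group $H_d(X_t,Y_t;\Z)$ is generated by relative $\mathcal C^1$ cycles $K$ with $\vol K+\vol\partial K\le C$.
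\end{lemma}
\begin{proof}
We apply the triangulation and trivialization theorems \cite[Chapters 8 and 9]{vdD}. They split the parameter set into finitely many pieces, over each of which there are a finite simplicial pair $(X,Y)$ and homeomorphisms $g_t:(X,Y)\to(X_t,Y_t)$ depending definably on $t$. Fix simplicial generators of $H_d(X,Y;\Z)$. If $\sigma$ is a $k$-simplex, then $g_t(\sigma)$ meets almost every affine plane of codimension $k$ in a finite set, whose cardinality is bounded independently of $t$ and of the plane. By the Cauchy--Crofton formula, the $k$-dimensional measure of $g_t(\sigma)$ is bounded.

By \cite{CP}, a compact definable set has a definable triangulation, compatible with finitely many given definable subsets, which is $\mathcal C^1$ on closed simplices and an embedding on open ones. Apply this to $X_t$ and the sets $g_t(\sigma)$. Replace each $g_t(\sigma)$ by the sum of the coherently oriented simplices of the same dimension that it contains. This subdivision turns the chosen generators into cycles of the required kind.
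\end{proof}

\section{Polynomial phase functions: a lower bound}

Fix integers $d,D\ge2$ and put $E=2D$ and $Q(z)=z_1^E+\dots+z_d^E$. In this section constants depend only on $d$ and $D$, and $\tau>0$ is small in terms of $d$ and $D$. The essential feature of the next proposition is that its exponents do not depend on $D$.

\begin{proposition}\label{poly}
There are $\tau_0>0$ and $\beta_0\in\N$ with the following property. Let $0<\tau<\tau_0$, and let $P$ and $A$ be real polynomials on $\R^d$ of degree at most $D$, with coefficients in $[-1,1]$, such that
\[
P(0)=0,\qquad dP(0)=0,\qquad|A(0)|\ge\tau.
\]
Then for some $\mu\in[\tau^{-1},\tau^{-16}]$ and some $|\beta|\le\beta_0$,
\[
\Big|\int_{\R^d}e^{i\mu P(x)-\mu Q(x)}A(x)\,x^\beta\,dx\Big|\ge\tau^{18d}.
\]
\end{proposition}

The proof needs some notation and two lemmas. With $k=18d$ we define on $\C^d$
\[
W=Q-iP,\qquad V=\re W,\qquad G(z)=\sum_{j=1}^d2^{j(k-1)}z_j^{kE},\qquad B=A+G.
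\]
Note that $V\ge0$ on $\R^d$. The term $G$ will contribute little to the integrals. Its purpose is to keep gradient trajectories in a fixed ball.

We have $dQ\wedge dG\ne0$ on $\{G=0\}\setminus0$. Indeed, suppose that $z\ne0$ and $dG=kt\,dQ$ at $z$. Then $t\neq0$ and $G=t\sum z_j^E$, and each non-zero $z_j^E$ has modulus $2^{-j}|t|^{1/(k-1)}$. The first non-zero term dominates the sum of the others, so $G(z)\ne0$.

As $R\to\infty$, we have $R^{-E}W(Rz)\to Q(z)$ and $R^{-kE}B(Rz)\to G(z)$ locally uniformly, and uniformly in $P$ and $A$. We may therefore fix $R\ge1$ such that $|dW|$ and $|B|+|dW\wedge dB|$ have a uniform positive lower bound on the shell $R\le|z|\le2R$. It follows that for some $c_0>0$
\begin{equation}\label{shell}
|dW-s\,dB/B|\ge c_0\qquad\text{if } R\le|z|\le2R,\ B(z)\ne0,\ 0\le s\le c_0.
\end{equation}
Where $|B|$ is not small this comes from the bound on $|dW|$; elsewhere one takes the exterior product with $dB$. Choose $C_0>\sup_{|z|\le2R}|B|$ and set
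\[
X=\{|z|\le2R,\ B\ne0\},\qquad u=\log(C_0/|B|)>0,\qquad h_s=V+su.
\]
For $s>0$ the function $h_s$ is pluriharmonic, and its closed sublevel sets in $X$ are compact.

\begin{lemma}\label{descent}
There is $\gamma>0$ such that the following holds for small $\tau$. Let $f=h_s+\re g$, where $0<s\le\tau$ and $g$ is a holomorphic polynomial with $|dg|\le\tau^{1/2}$ on $X$. Let $r\in\{R,3R/2\}$ and let $\zeta$ be a smooth $(d-1)$-chain in $X\cap\{|z|\le r,\ f<\gamma\}$. Then for every $\eta>0$ there is a piecewise smooth homotopy $H_t:|\zeta|\to X\cap\{|z|\le r+R/2\}$ with
\[
H_0=\mathrm{id},\qquad f\circ H_t<f+\eta,\qquad f\circ H_1<-3\gamma.
\]
\end{lemma}
\begin{proof}
By Sard's theorem, $f'=f+\re(w\cdot z)$ has only non-degenerate critical points for generic $w\in\C^d$, which we take very small. Each Hessian is the real part of a non-degenerate complex quadratic form. Thus the countably many stable manifolds of $-\nabla f'$ have real dimension $d$. Since $(d-1)+d<2d$, a generic small translation moves $|\zeta|$ off all of them. This translation is the first part of the homotopy.

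Next follow the field $-\vartheta(f')\nabla f'$, where $\vartheta\ge0$ is smooth, equals $1$ on $[-4\gamma,\infty)$ and vanishes on $(-\infty,-5\gamma]$. Along a trajectory $f'$ decreases by at most $7\gamma$. By \eqref{shell}, the part of the trajectory in the shell has length at most $14\gamma/c_0$, and we choose $\gamma$ so that this is less than $R/4$. The trajectory then stays in a compact subset of $X\cap\{|z|<r+R/2\}$. If it never entered $\{f'<-4\gamma\}$, it would converge to a critical point, which has been excluded. By compactness, all the trajectories have entered this set after a common finite time.
\end{proof}

For a $d$-chain $K$ in $\C^d$ whose boundary avoids $\R^d$, let $\iota(K)$ be its class in $H_d(\C^d,\C^d\setminus\R^d)\cong\Z$. This is its intersection number with $\R^d$.

\begin{lemma}\label{dual}
For small $\tau$ there are $s\in[\tau^{15},\tau]$ and a $d$-chain $K$ of class $\mathcal C^1$ in $X$ such that $\iota(K)\ne0$, $\vol K+\vol\partial K\le C$, and
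\[
h_s\le s\big(\log(1/\tau)+C\big)\ \text{ on }|K|,\qquad h_s\le-\gamma\ \text{ on }|\partial K|.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: a thimble.} Put
\[
s_0=\tau^{15},\qquad g=\tau(B-B(0))^2+\tau^4z\cdot z,\qquad f=h_{s_0}+\re g.
\]
Since $B$ is real on $\R^d$, we have $f>0$ on $X\cap\R^d$. The polynomial $W+g$ vanishes to second order at $0$. Its quadratic part $F_2$ satisfies $\re F_2(x)\ge\tau^4|x|^2$ for real $x$, and so $\re F_2(ix)\le-\tau^4|x|^2$. On the disc $\Delta=\{ix:x\in\R^d,\ |x|\le\tau^5\}$ we have $|B|\ge\tau/2$, and on its boundary
\[
f\le-\tau^{14}+C\tau^{15}+\tau^{15}\log(2C_0/\tau)<0.
\]
Apply Lemma \ref{descent} to $\partial\Delta$ and attach the trace of the homotopy to $\Delta$. The trace lies in $\{f<0\}$ and therefore avoids $\R^d$. We obtain a smooth chain $K'$ in $X\cap\{|z|\le3R/2\}$ with $\iota(K')=\pm1$ and $f<-3\gamma$ on $|\partial K'|$.

Let $L=\log(10C_0/\tau)$. Where $u>L$ we have $|B|<|B(0)|/10$, and hence $\re g\ge\tau^3/2-C\tau^4>0$. The disc $\Delta$ does not meet this region, and $|g|\le C\tau$ on $X$. Therefore
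\begin{equation}\label{thimble}
V\le C_1\tau\text{ on }|K'|,\quad h_{s_0}<0\text{ on }|K'|\cap\{u>L\},\quad h_{s_0}<-2\gamma\text{ on }|\partial K'|.
\end{equation}

\emph{Step 2: cutting the thimble.} For $s_0\le s\le\tau$ consider the subsets
\[
O_s=\{h_s<s(L+1+C_1)\},\qquad N_s=\{h_s<-\gamma\}
\]
of $X$. The sets $N_s$ avoid $\R^d$. After barycentric subdivision, write $K'=K_0+K_1$ and $\partial K'=Z_0+Z_1$, with $K_0,Z_0$ in $\{u>L\}$ and $K_1,Z_1$ in $\{u<L+1\}$. The chain
\[
\zeta=\partial K_0-Z_0=Z_1-\partial K_1
\]
lies in $|K'|\cap\{L<u<L+1\}$, and $\partial\zeta=\partial Z_1$. By \eqref{thimble}, for all $s\in[s_0,\tau]$,
\[
|K_0|\subseteq O_{s_0},\quad|Z_0|\subseteq N_{s_0},\quad|K_1|\subseteq O_\tau,\quad|Z_1|\subseteq N_s,\quad|\zeta|\subseteq O_s.
\]

\emph{Step 3: varying $s$.} Apply Lemma \ref{descent} to $\zeta$ and $h_s$. For small $\eta$ the trace of $\zeta$ stays in $O_s$ and that of $\partial\zeta$ stays in $N_s$. Thus there is a $d$-chain $T_s$ in $O_s$ such that $\partial T_s-\zeta$ lies in $N_s$. The boundary of $K_0-T_s$ avoids $\R^d$, so we may define $\nu(s)=\iota(K_0-T_s)$.

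Suppose that $\iota$ vanishes on $H_d(O_s,N_s)$ for every $s\in[s_0,\tau]$. Then $\nu(s)$ does not depend on the choice of $T_s$. By compactness of its carrier, a chain $T_s$ also serves for all nearby parameters. Hence $\nu$ is constant. Now $K_0-T_{s_0}$ is a relative cycle of $(O_{s_0},N_{s_0})$, so $\nu(s_0)=0$. Likewise $K_1+T_\tau$ is a relative cycle of $(O_\tau,N_\tau)$, so
\[
\nu(\tau)=\iota(K')-\iota(K_1+T_\tau)=\pm1.
\]
This is a contradiction.

Consequently $\iota$ is non-zero on $H_d(O_s,N_s)$ for some $s$. It is then also non-zero on the homology of the compact pair defined by the corresponding non-strict inequalities. These pairs form a definable family, parametrized by $s$, $\tau$ and the coefficients of $P$ and $A$. We take for $K$ one of the generators given by Lemma \ref{omin} on which $\iota$ does not vanish.
\end{proof}

\begin{proof}[Proof of Proposition \ref{poly}]
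Take $s$ and $K$ from Lemma \ref{dual}. By a generic small translation, which costs at most a change of $C$ and $\gamma$, we may assume that $K$ meets $\R^d$ transversally, in finitely many interior points of its simplices. Put $\mu=(2d+1)/s$. Then $\mu\in[\tau^{-1},\tau^{-16}]$ and
\begin{equation}\label{weight}
|e^{\mu W(y)}B(y)^{-2d-1}|=C_0^{-2d-1}e^{\mu h_s(y)}.
\end{equation}

Let $x\in\R^d$, $y\in\C^d$ with $B(y)\ne0$, and $t\ge0$, and write $z=y-x$. Choose polynomial maps $F$ and $H$, with bounded degrees and coefficients, such that
\[
W(y)-W(x)=z\cdot F(x,y),\qquad B(x)-B(y)=z\cdot H(x,y).
\]
For a parameter $c\in\C$ set
\[
w=\mu F+cH/B(y)-t\bar z,\qquad\Psi_c=e^{z\cdot w}\,dz\wedge dw,
\]
where $dz=dz_1\wedge\dots\wedge dz_d$ and similarly for $dw$. The form $\Psi_c$ is closed in $(x,y,t)$, because it is the pull-back of a holomorphic form of top degree. So $\Psi=\partial_c^{d+1}(e^c\Psi_c)|_{c=0}$ is closed too. Writing $dz\wedge dw=\sum_{j=0}^dc^j\sigma_j$, we find
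\[
\Psi=e^{\mu W(y)-\mu W(x)-t|z|^2}\sum_{j=0}^d\frac{(d+1)!}{(d+1-j)!}\Big(\frac{B(x)}{B(y)}\Big)^{d+1-j}\sigma_j.
\]
The form $B(y)^{2j}\sigma_j$ has polynomial coefficients. Hence
\begin{equation}\label{form}
\Psi=e^{\mu W(y)-\mu W(x)-t|z|^2}\,B(x)\,B(y)^{-2d-1}\,\sigma,
\end{equation}
where the coefficients of $\sigma$ are polynomials in $x,y,\bar y,\mu,t$. These have bounded degrees and coefficients, and degree at most $d$ in $(\mu,t)$. Let $\beta_0$ bound their degrees in $x$.

Put $J(t)=\int_{\R^d\times K\times\{t\}}\Psi$. The form decreases rapidly in $x$, so by Stokes' theorem $J(t)-J(0)$ is, up to sign, its integral over $\R^d\times\partial K\times[0,t]$. For $y\in|\partial K|$ we have $V(y)\le-\gamma$, whereas $V\ge0$ on $\R^d$. Thus $|z|\ge|\operatorname{Im}y|\ge1/C$ there. By \eqref{weight} and \eqref{form},
\[
|J(t)-J(0)|\le C\mu^de^{-\gamma\mu}\le1
\]
for all $t$, if $\tau$ is small.

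Now keep $\tau$ fixed and let $t\to\infty$. On a slice $t=\mathrm{const}$,
\[
\Psi=e^{-t|z|^2}\big((-t)^dv(x,y)\,dz\wedge d\bar z+O(t^{d-1})\big),\qquad v=1\text{ where }z=0.
\]
Only the points of $\R^d\times K$ with $z=0$ contribute to the limit, and near each of them $z$ is a local coordinate. Each contributes one and the same constant of modulus $(2\pi)^d$, times the sign of the intersection. So $|J(t)|\to(2\pi)^d|\iota(K)|$, and we conclude that $|J(0)|\ge1$.

In $J(0)$ we integrate first in $x$. By \eqref{weight}, \eqref{form} and Lemma \ref{dual},
\[
1\le|J(0)|\le C\mu^d\tau^{-2d-1}\max_{|\beta|\le\beta_0}\Big|\int_{\R^d}e^{-\mu W}B\,x^\beta\,dx\Big|.
\]
Since $\mu\le C\tau^{-15}$, the maximum is at least $\tau^{17d+1}/C$. By scaling,
\[
\int_{\R^d}e^{-\mu Q}|G\,x^\beta|\,dx\le C\mu^{-k}\le C\tau^{18d}.
\]
As $A=B-G$ and $17d+1<18d$, the proposition follows.
\end{proof}

\section{A converse of the principle of non-stationary phase}

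Let $\mathcal B$ be a closed ball about $0$ in $\R^d$, $d\ge2$, and let $\|\cdot\|_j$ be the norm of $\mathcal C^j$. We are given a sequence $\lambda=\lambda_\nu\to\infty$ and real functions $\Phi=\Phi_\nu\in\mathcal C^\infty(\mathcal B)$ such that
\begin{equation}\label{phases}
\|\Phi\|_j=O(\lambda^\eta)\ \text{ for all $j$ and all $\eta>0$},\qquad|\nabla\Phi(0)|\le1/\lambda.
\end{equation}
We consider families $A\in\mathcal C^\infty(\mathcal B)$ indexed by $\nu$ and by $\mu\in[\lambda^{1/16},\lambda]$. A family is \emph{tempered} if there is a $C$ such that $\|A\|_j=O(\lambda^C)$ for every $j$, uniformly in $\mu$. It is \emph{null} if for every $l$ there is a $k$ such that, for all large $\nu$,
\begin{equation}\label{null}
\Big|\int e^{i\mu\Phi}A\,b\,dx\Big|\le\lambda^{-l}\|b\|_k\qquad\text{for all }\mu\in[\lambda^{1/16},\lambda],\ b\in\Cc(\mathcal B^\circ).
\end{equation}
The product of a null family and a tempered one is null. Derivatives of null families are null, since
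\[
\int e^{i\mu\Phi}(\partial_jA)\,b\,dx=-\int e^{i\mu\Phi}A\,(\partial_jb+i\mu b\,\partial_j\Phi)\,dx.
\]

\begin{theorem}\label{converse}
Assume \eqref{phases}. If $A$ is tempered, null and independent of $\mu$, then $A(0)=O(\lambda^{-M})$ for every $M$.
\end{theorem}
\begin{proof}
Suppose not. Pass to a subsequence along which all the limits
\[
v_\alpha=\lim\frac{\log|\partial^\alpha A(0)|}{\log\lambda}\in[-\infty,C]
\]
exist and $v_0>-\infty$. Let $v=\sup_\alpha v_\alpha$ and choose $\alpha$ with $v_\alpha>v-1/100$. The family
\[
A'=\lambda^{-2v-1/100}|\partial^\alpha A|^2
\]
is real, null, and tempered with some exponent $C'\ge0$. Each of its Taylor coefficients at $0$ tends to zero, and $A'(0)\ge\lambda^{-1/16}$ for large $\nu$.

Let $k$ correspond to $l=2d$ in \eqref{null} for $A'$. Choose $\eta>0$ with $\eta(d+2k)<d/2$, and then $D\ge2$ with $\eta D\ge2d+2+C'$. Put $r=\lambda^{-\eta}$. Let $P$ consist of the terms of degrees $2,\dots,D$ in the Taylor expansion of $\Phi(rx)$, and let $A''$ be the Taylor polynomial of degree $D$ of $A'(rx)$. For large $\nu$, Proposition \ref{poly} applies to $P$ and $A''$ with $\tau=\lambda^{-1/16}$. It gives $\mu\in[\lambda^{1/16},\lambda]$ and $|\beta|\le\beta_0$ with
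\[
\Big|\int e^{i\mu P-\mu Q}A''x^\beta\,dx\Big|\ge\lambda^{-9d/8}.
\]
Fix $\chi\in\Cc(\mathcal B^\circ)$ equal to $1$ near $0$, and define $b$ by
\[
b(rx)=\chi(x)\,x^\beta e^{-\mu Q(x)}e^{-i\mu(\Phi(0)+r\nabla\Phi(0)\cdot x)}.
\]
Since $\mu|\nabla\Phi(0)|\le1$, we have $\|b\|_k=O\big((\mu^{1/(2D)}/r)^k\big)=O(\lambda^{2\eta k})$. On the support of $\chi$, the Taylor remainders of $\mu\Phi(rx)$ and $A'(rx)$ are $O(\lambda^{2-\eta D})$ and $O(\lambda^{C'-\eta D})$. Removing $\chi$ from the polynomial integral causes an error that is exponentially small in $\mu$. Hence
\[
r^{-d}\int e^{i\mu\Phi}A'b\,dx=\int e^{i\mu P-\mu Q}A''x^\beta\,dx+O(\lambda^{-2d}).
\]
Together with \eqref{null} this gives $\lambda^{-\eta d-9d/8}=O(\lambda^{-2d+2\eta k})$, contrary to the choice of $\eta$.
\end{proof}

\begin{remark}
Let $\Phi$ and $A$ be fixed smooth functions, $\Phi$ real, and suppose that $\int e^{i\mu\Phi}Ab\,dx$ decreases rapidly as $\mu\to+\infty$ for every test function $b$. Then $|A|\le C_M|\nabla\Phi|^M$ on compact sets, for every $M$. Otherwise there are points with $|A(x_\nu)|>\nu|\nabla\Phi(x_\nu)|^M$. Centre the ball at $x_\nu$ and take $\lambda_\nu=(\nu/|A(x_\nu)|)^{1/M}$. The uniform boundedness principle gives \eqref{null}, and Theorem \ref{converse} is contradicted.
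\end{remark}

\section{The wave front sets of the functional $I_\phi(a)$}

Throughout, $U$ denotes a relatively compact open subset of $\Om$ and $\Gamma$ an open cone in $\R^n\setminus0$. We fix $\psi\in\Cc(\R^p)$, supported in $|\theta|\le1$ and equal to $1$ for $|\theta|\le1/2$.

\begin{definition}
Let $a\in\St^m_{\rho,\delta}$. A point of $T^*(\Om)\setminus0$ lies outside $\Lambda_\X(\phi,a)$ if there are a neighborhood $U\times\Gamma$ of it and a number $0<\kappa<\min(\rho,1/2)$ such that
\begin{equation}\label{Lambda}
[l\,|\,N]\ \forall q\qquad\sup\big\{|\theta|^l|a_\eps(y,\theta)|:(y,\theta)\in\Sigma_\eps,\ |\theta|\le\eps^{-q}\big\}=O(\eps^{-N}),
\end{equation}
where
\[
\Sigma_\eps=\{(y,\theta):\ y\in U,\ |\theta|\ge1,\ \nabla_y\phi_\eps(y,\theta)\in\Gamma,\ |\nabla_\theta\phi_\eps(y,\theta)|\le|\theta|^{-\kappa}\}.
\]
\end{definition}

The set $\Lambda_\X(\phi,a)$ is closed and conic, and $\Lambda_\X(\phi,ba)\subseteq\Lambda_\X(\phi,a)$ for every symbol $b$. Points at which $|\theta|$ is bounded by a given admissible net do not affect \eqref{Lambda}. With \eqref{omega}, this shows that the set does not depend on representatives: it suffices to shrink $\Gamma$ and increase $\kappa$ slightly.

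\begin{definition}
A classical amplitude $a$ is \emph{$\X$-flat} at a point of $T^*(\Om)\setminus0$ if the point has a neighborhood $U\times\Gamma$ such that
\begin{equation}\label{flat}
[(j,l)\,|\,N]\ \forall q\ \exists\eps_0\ \forall\eps<\eps_0\qquad|a_{j,\eps}|\le\eps^{-N}\big(|\nabla_\theta\phi_\eps|+\eps^q\big)^l
\end{equation}
at all $(y,\theta)$ with $y\in U$, $|\theta|=1$ and $\nabla_y\phi_\eps(y,\theta)\in\Gamma$.
\end{definition}

We can now state the main result. Recall that for $\X=\Ginf$ the phase function is of slow scale and all symbols, including $b$ below, are regular.

\begin{theorem}\label{main}
Let $\X=\G$ or $\X=\Ginf$, and let $\phi$ be a generalized phase function.
\begin{itemize}
\item[(i)] For every $a\in\St^m_{\rho,\delta}$ we have $\WF_\X I_\phi(a)\subseteq\Lambda_\X(\phi,a)$.
\item[(ii)] Let $a$ be classical. Then $\Lambda_\X(\phi,a)$ is the set of points at which $a$ is not $\X$-flat. For every $M\ge1$ there is $b\in\St^{-M}$, with $|b_\eps|\le1/2$, such that
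\[
\WF_\X I_\phi\big((1+b)a\big)=\Lambda_\X(\phi,a).
\]
\end{itemize}
\end{theorem}

The proof of (ii) rests on the following lemma.

\begin{lemma}\label{witness}
Let $a$ be classical and not $\X$-flat at some point of $U\times\Gamma$. Then there are $\chi\in\Cc(U)$, $l\in\N$ and positive numbers $c_k,q_k$ with the following property. For every $k\ge1$ there is a sequence of values $\eps\to0$, and for each of them numbers $\lambda,\mu$, a covector $\xi\in\Gamma$ and a function $\sigma\in\Cc(U\times\{1/2<|\theta|<2\})$, such that
\begin{itemize}
\item[(a)] $\eps^{-c_k}\le\lambda\le\eps^{-q_k}$, \ $\lambda^{1/16}\le\mu\le\lambda$, \ $\lambda^{1/32}\le|\xi|\le\lambda^2$;
\item[(b)] $\|\sigma\|_k\le1$, and $\|\sigma\|_j\le C_j\lambda^{lj}$ for all $j$;
\item[(c)] $\displaystyle\Big|\iint e^{i(\phi_\eps(y,\theta)-y\xi)}\chi(y)\,a_\eps(y,\theta)\,\sigma(y,\theta/\mu)\,dy\,d\theta\Big|\ge\lambda^{-l}$.
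\end{itemize}
For $\X=\G$ one can take $c_k=k$. For $\X=\Ginf$ one can take $c_k$ and $q_k$ independent of $k$.
\end{lemma}
\begin{proof}
Choose $U'\Subset U$ such that \eqref{flat} fails on $U'\times\Gamma$. Choose $0<r<1/4$ and $\chi\in\Cc(U)$ equal to $1$ on the $2r$-neighborhood of $U'$.

At a point $(y_*,\theta_*)$ where the inequality in \eqref{flat} is violated, with exponent $l_0$ in place of $l$, put $\lambda=(|\nabla_\theta\phi_\eps|+\eps^q)^{-1}\le\eps^{-q}$. Then
\[
\eps^{-N}\lambda^{-l_0}<|a_{j,\eps}(y_*,\theta_*)|\le\eps^{-N_0},
\]
where $N_0$ is an exponent of moderateness of $a_j$. Thus $\lambda^{l_0}>\eps^{N_0-N}$. For $\X=\G$, the indices $j,l_0$ are fixed and $N$ is arbitrary. For $\X=\Ginf$, the exponent $N_0$ does not depend on $j$, and we take $N=N_0+1$. In both cases we obtain fixed $j,l_0$ and, for each $\nu\ge1$, a sequence $\mathcal D_\nu$ of \emph{data} $(\eps,y_*,\theta_*,\lambda)$ with $\eps\to0$, $y_*\in U'$ and $|\theta_*|=1$, such that at $(y_*,\theta_*)$
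\begin{equation}\label{data}
\xi_*:=\nabla_y\phi_\eps\in\Gamma,\qquad|\nabla_\theta\phi_\eps|\le1/\lambda,\qquad|a_{j,\eps}|\ge\lambda^{-l_0}.
\end{equation}
For $\X=\G$ we have $\eps^{-\nu}\le\lambda\le\eps^{-q(\nu)}$ on $\mathcal D_\nu$. For $\X=\Ginf$ all the $\mathcal D_\nu$ are the same sequence, and $\eps^{-1/l_0}\le\lambda\le\eps^{-q}$ on it.

To a datum we attach the ball $\mathcal B\subseteq\R^{n+p}$ of radius $r$ about $(y_*,\theta_*)$ and the functions
\[
\Phi(y,\theta)=\phi_\eps(y,\theta)-y\xi_*,\qquad A(y,\theta)=a_\eps(y,\mu\theta).
\]
Call the datum \emph{$(l,k)$-small} if \eqref{null} holds for it. We claim that there is an $l$ with the following property: for every $k$ there are arbitrarily large $\nu$ such that infinitely many data in $\mathcal D_\nu$ are not $(l,k)$-small.

Suppose not. Then for each $l$ there are $k(l)$ and $\nu(l)$ such that all but finitely many data in $\mathcal D_\nu$ are $(l,k(l))$-small when $\nu\ge\nu(l)$. From each $\mathcal D_\nu$ pick a datum with $\eps<1/\nu$ that is $(l,k(l))$-small for all $l\le\nu$ with $\nu(l)\le\nu$. Along this sequence $\lambda\to\infty$, and every admissible net is $O(\lambda^\eta)$ for all $\eta>0$. So \eqref{phases} holds, $a_{j,\eps}$ is tempered, and $A$ is null.

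For $J>j$, apply to $A$ the operator
\[
\mu^{j-m}\prod_{0\le i<J,\ i\ne j}\frac{\theta\cdot\nabla_\theta-m+i}{i-j}.
\]
The result is null. By Euler's identity it equals $a_{j,\eps}+O(\lambda^C\mu^{j-J})$ uniformly on $\mathcal B$, with $C$ independent of $J$. Since $\mu\ge\lambda^{1/16}$ and $J$ is arbitrary, $a_{j,\eps}$ is null. Theorem \ref{converse} now contradicts \eqref{data}, and the claim is proved.

Given $k\ge1$, take a large $\nu\ge k$ as in the claim. For infinitely many data in $\mathcal D_\nu$ there are $\mu$ and $b$ with $\|b\|_k\le1$ and $|\int e^{i\mu\Phi}Ab|>\lambda^{-l}$. For small $\eps$ we have $|A|\le\lambda^C$, with $C$ independent of $k$. Let $\sigma$ be the mollification of $b$ at the scale $\lambda^{-l-C-1}$. Replacing $b$ by $\sigma$ changes the integral by $O(\lambda^{-l-1})$. Put $\xi=\mu\xi_*$ and substitute $\theta/\mu$ for $\theta$. This gives (b) and (c), with a larger $l$ that is independent of $k$. Finally, $\omega_\eps\le\lambda^{1/32}$ for large $\nu$ and small $\eps$, so \eqref{omega} gives the bounds on $|\xi|$.
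\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(i)$ Suppose that \eqref{Lambda} holds on a neighborhood $U\times\Gamma$ of $(x_0,\xi_0)$. By a diagonal argument, after increasing each $N$ by one, it holds with $q$ replaced by a function $q(\eps)\to\infty$. Replace $a_\eps$ by $\psi(\eps^{q(\eps)}\theta)a_\eps$. The difference is negligible in $S^{m+1}_{\rho,\delta}$, so $T=I_\phi(a)$ is unchanged. Now \eqref{Lambda} holds on all of $\Sigma_\eps$.

For $\X=\Ginf$ we multiply $a$ by a power of $\eps$, so that all its estimates over $U$ hold with $N=0$. We drop the index $\eps$, and write $\lesssim$ for an inequality up to an admissible factor, which may depend on the orders involved. Fix $\chi\in\Cc(U)$ with $\chi(x_0)=1$. Choose a conic neighborhood $\Gamma'$ of $\xi_0$ and a smooth function $h_0$ on $\R^n\setminus0$, homogeneous of degree $0$, supported in $\Gamma$ and equal to $1$ near the closure of $\Gamma'$. It suffices to show that $|\widehat T^\chi(\xi)|\lesssim|\xi|^{-l}$ for all $l$, when $\xi\in\Gamma'$ and $|\xi|\ge1$.

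Put
\[
\psi_0=\psi\big(\theta/(2\omega^{1/\kappa})\big),\qquad g=\psi(|\theta|^\kappa\nabla_\theta\phi),\qquad h=h_0(\nabla_y\phi),
\]
and split $a$ into the four parts
\begin{align*}
a^1&=\psi_0a,&a^2&=(1-\psi_0)(1-g)a,\\
a^3&=(1-\psi_0)g(1-h)a,&a^4&=(1-\psi_0)gha.
\end{align*}
By \eqref{omega}, $|\nabla_y\phi|\ge|\theta|/\omega$ on the support of $(1-\psi_0)g$. Hence each $a^i$ has admissible seminorms in $S^m_{\rho',\delta'}$ over $U$, where $\rho'=\min(\rho,1-\kappa)>\kappa$ and $\delta'=\max(\delta,\kappa)<1$.

On the support of $a^1$ we have $|\theta|\lesssim1$. So all derivatives of $\int e^{i\phi}a^1\,d\theta$ are $\lesssim1$, and this part obeys the required estimate. The same holds for $a^2$. Indeed $|\nabla_\theta\phi|\ge|\theta|^{-\kappa}/2$ on its support. There the operator $-i|\nabla_\theta\phi|^{-2}\nabla_\theta\phi\cdot\nabla_\theta$, which fixes $e^{i\phi}$, has coefficients satisfying the estimates of $S^\kappa_{1-\kappa,\kappa}$. Each application of its transpose therefore lowers the order by $\rho'-\kappa$.

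For $a^3$ and $a^4$ we integrate by parts in $y$. If $|\xi-\nabla_y\phi|\gtrsim|\xi|+|\theta|$ on the support of $\chi a^i(\cdot,\theta)$, this gives
\[
\Big|\int e^{i(\phi-y\xi)}\chi a^i\,dy\Big|\lesssim\lara{\theta}^m(|\xi|+|\theta|)^{-(1-\delta')k}\qquad\text{for all }k.
\]
The condition holds for $a^3$, because on its support the angle between $\xi$ and $\nabla_y\phi$ is bounded below. It holds for $a^4$ when $|\theta|\le|\xi|/(2\omega)$. Finally, $\chi a^4$ is supported in $\Sigma_\eps$, so $|\chi a^4|\lesssim|\theta|^{-l-p}$ for every $l\ge1$. Its integral over $|\theta|\ge|\xi|/(2\omega)$ is thus $\lesssim|\xi|^{-l}$.

$(ii)$ Let $\Lambda'$ be the set where $a$ is not $\X$-flat. If \eqref{flat} holds, then on $\Sigma_\eps\cap\{|\theta|\le\eps^{-q}\}$ we have $|a_{j,\eps}|\le2^l\eps^{-N}|\theta|^{m-j-\kappa l}$. Together with the estimates on the remainders of the expansion, this gives \eqref{Lambda}. So, by (i), every symbol $b$ satisfies
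\[
\WF_\X I_\phi((1+b)a)\subseteq\Lambda_\X(\phi,a)\subseteq\Lambda'.
\]
It remains to find $b$ for which the first set contains $\Lambda'$.

Choose countably many sets $U_i\times\Gamma_i$, $i\ge1$, all meeting $\Lambda'$, among which every point of $\Lambda'$ has a base of conic neighborhoods. Apply Lemma \ref{witness} to each of them, obtaining $\chi_i$ and $l_i$. For each $k\ge i$ choose a set $E_{ik}\subseteq(0,1/k)$ of values of $\eps$ provided by the lemma, with $\mu\ge2$. For $\X=\G$ let $E_{ik}$ be an infinite subsequence, and for $\X=\Ginf$ a single value. By selecting the elements one at a time, we can make these sets pairwise disjoint. Define
\[
b_\eps(y,\theta)=\pm\mu^{-M}\sigma(y,\theta/\mu)\qquad\text{for }\eps\in E_{ik},
\]
and $b_\eps=0$ for all other $\eps$.

By (b), a seminorm of $b_\eps$ in $S^{-M}$ involving $j$ derivatives is bounded on the union of the $E_{ik}$ with $k\ge j$. Only finitely many sets $E_{ik}$ have $k<j$, and on each of them the seminorm is moderate, by (a) and (b). Hence $b\in\St^{-M}$. For $\X=\Ginf$ these exceptional sets are finite, so $b$ is regular. Clearly $|b_\eps|\le1/2$.

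Let $T=I_\phi((1+b)a)$. For any two complex numbers, $\max_\pm|z\pm w|\ge|w|$. By (c), we can therefore choose the signs so that
\[
|\widehat T^{\chi_i}_\eps(\xi)|\ge(2\pi)^{-p}\lambda^{-l_i-M}\qquad\text{for }\eps\in E_{ik}.
\]
By (a), we have $|\xi|\le\eps^{-2q_k}$ and, for every $t>0$,
\[
|\xi|^{32(l_i+M+t)}\,|\widehat T^{\chi_i}_\eps(\xi)|\ge(2\pi)^{-p}\eps^{-tc_k}.
\]
This violates \eqref{test} for $\chi_i$ and $\Gamma_i$. For $\X=\G$, take $t=1$ and $k$ arbitrarily large, and let $\eps\to0$ in $E_{ik}$. For $\X=\Ginf$, take $t$ arbitrarily large and let $k\to\infty$. Since \eqref{test} fails on every $U_i\times\Gamma_i$, each point of $\Lambda'$ belongs to $\WF_\X T$.
\end{proof}

We turn to bounds which, like those of \cite[Theorem 4.11]{GHO}, involve only the phase function and the conic support of the amplitude.

\begin{definition}\label{limit}
Let $\Theta\subseteq\Om\times(\R^p\setminus0)$ be closed and conic. The set $L_\X(\phi,\Theta)$ consists of all $(x,\xi)\in T^*(\Om)\setminus0$ for which there are sequences $\eps_k\to0$ and $(y_k,\theta_k)\to(x,\theta)\in\Theta$, with $|\theta_k|=1$, such that
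\[
\frac{\nabla_y\phi_{\eps_k}(y_k,\theta_k)}{|\nabla_y\phi_{\eps_k}(y_k,\theta_k)|}\to\frac{\xi}{|\xi|},\qquad|\nabla_\theta\phi_{\eps_k}(y_k,\theta_k)|=O(\eps_k^c).
\]
The last estimate is required for every $c>0$ if $\X=\G$, and for some $c>0$ if $\X=\Ginf$.
\end{definition}

A diagonal argument shows that $L_\G(\phi,\Theta)$ is closed.

\begin{theorem}\label{support}
Let $\X=\G$ or $\X=\Ginf$.
\begin{itemize}
\item[(i)] For every $a\in\St^m_{\rho,\delta}$,
\[
\WF_\X I_\phi(a)\subseteq\Lambda_\X(\phi,a)\subseteq\overline{L_\X(\phi,\csupp a)}\subseteq W_\X(\phi,a).
\]
\item[(ii)] For every closed conic $\Theta$ and every conic $S\subseteq L_\X(\phi,\Theta)$ there is $a\in\St^0$ with $\csupp a\subseteq\Theta$ and $\WF_\X I_\phi(a)=\overline S$.
\end{itemize}
In particular, $\overline{L_\X(\phi,\Theta)}$ is the smallest bound valid for all amplitudes with conic support in $\Theta$, and it is attained. The $\G$-wave front sets produced by these amplitudes are exactly the closed conic subsets of $L_\G(\phi,\Theta)$.
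\end{theorem}
\begin{proof}
$(i)$ The first inclusion is Theorem \ref{main}(i). Let $U\times\Gamma$ meet $\Lambda_\X(\phi,a)$, and fix $\kappa$. For every $N$ there are then $l$, $q$, a sequence $\eps\to0$ and points of $\Sigma_\eps$ with $|\theta|\le\eps^{-q}$ and $|\theta|^l|a_\eps|\ge\eps^{-N}$. For $\X=\G$ the number $l$ does not depend on $N$. Since $|a_\eps|\ge\eps^{ql}$ at these points, all accumulation points of $(y,\theta/|\theta|)$ lie in $\csupp a$. The bound $|a_\eps|\le\eps^{-N_0}|\theta|^{|m|+1}$ gives
\[
|\nabla_\theta\phi_\eps|\le|\theta|^{-\kappa}\le\eps^{\kappa(N-N_0)/(l+|m|+1)}.
\]
For $\X=\Ginf$ take $N=N_0+1$, and for $\X=\G$ take a diagonal sequence with $N\to\infty$. A convergent subsequence gives a point of $L_\X(\phi,\csupp a)$ in the closure of $U\times\Gamma$. This proves the second inclusion.

Now let $(x,\xi)\in L_\X(\phi,\csupp a)$. The limit $(x,\theta)$ in Definition \ref{limit} belongs to $C_\X(\phi)\cap\csupp a$. Given $U$, $\Gamma$ and $V$ as in \eqref{old}, for large $k$ we have $y_k\in U$, $(y_k,\theta_k)\in V$ and $\nabla_y\phi_{\eps_k}(y_k,\theta_k)\in\Gamma$. So the infimum \eqref{old} is zero at $\eps=\eps_k$, and $(x,\xi)$ lies in the closed set $W_\X(\phi,a)$.

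$(ii)$ We may assume $S\neq\emptyset$. Let $(x_i,\xi_i)_{i\ge1}$ be dense in $S\cap\{|\xi|=1\}$. Put $d_i=\frac14\min(1,\operatorname{dist}(x_i,\partial\Om))$, and let $B_i$ be the closed ball of radius $2d_i$ about $x_i$. For each $i$ take sequences $\eps_{ik}\to0$ and $(y_{ik},\theta_{ik})\to(x_i,\theta_i)\in\Theta$ as in Definition \ref{limit}. Write $\xi_{ik}=\nabla_y\phi_{\eps_{ik}}(y_{ik},\theta_{ik})$. After passing to subsequences, the $\eps_{ik}$ are pairwise distinct, $|\nabla_\theta\phi_{\eps_{ik}}(y_{ik},\theta_{ik})|\le|\xi_{ik}|$, and
\[
\eps_{ik}+|y_{ik}-x_i|+|\theta_{ik}-\theta_i|+\big|\xi_{ik}/|\xi_{ik}|-\xi_i\big|<d_i/(i+k).
\]
For $\eps=\eps_{ik}$, let $M_\eps$ be the $\mathcal C^2$ norm of $\phi_\eps$ on $B_i\times\{1/2\le|\theta|\le2\}$, and set
\[
r_\eps=\frac{\min\big(d_i,\,|\xi_{ik}|/(1+M_\eps)\big)}{\log(1/\eps)},\qquad
a_\eps=(1-\psi(\theta))\,\psi_1\Big(\frac{y-y_{ik}}{r_\eps},\frac{\theta/|\theta|-\theta_{ik}}{r_\eps}\Big).
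\]
Here $\psi_1$ is a test function in the unit ball of $\R^{n+p}$ with $\psi_1(0)=1$. For all other $\eps$ put $a_\eps=0$.

The balls $B_i$ that meet a given compact set have radii bounded below and lie in a common compact subset of $\Om$. Over such a set $1/r_\eps$ is therefore admissible. Thus $a$ is a classical symbol of order $0$, which is regular if $\X=\Ginf$. As $\eps=\eps_{ik}\to0$, the distance from
\[
\big(y,\ \theta/|\theta|,\ \nabla_y\phi_\eps/|\nabla_y\phi_\eps|\big)\quad\text{to}\quad(x_i,\theta_i,\xi_i)
\]
tends to zero uniformly on the support of $a_\eps$. Hence $\csupp a\subseteq\Theta$ and $\Lambda_\X(\phi,a)\subseteq\overline S$. On the other hand $a_{\eps_{ik}}(y_{ik},\theta_{ik})=1$, so $a$ is not $\X$-flat at $(x_i,\xi_i)$. By Theorem \ref{main}(ii), $\Lambda_\X(\phi,a)=\overline S$, and a suitable $(1+b)a$ is the required amplitude.
\end{proof}

\begin{example}
Let $(c_\eps)_\eps$ be a bounded real net and let $\mathcal A$ be its set of accumulation points. The kernel of the solution operator of $\partial_tu+c\,\partial_xu=0$ is $I_\phi(1)$, with the slow scale phase function $\phi_\eps=(x-c_\eps t-y)\theta$; see \cite[Example 4.12]{GHO}. For both choices of $\X$,
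\[
\Lambda_\X(\phi,1)=\big\{\big((x,t,x-c't),\ \theta(1,-c',-1)\big):\ c'\in\mathcal A,\ \theta\ne0\big\}.
\]
The set $W_\X(\phi,1)$ contains $\big((x,t,x-c't),\theta(1,-c'',-1)\big)$ for all \emph{pairs} $c',c''\in\mathcal A$. It is thus strictly larger whenever $(c_\eps)_\eps$ does not converge.

The amplitude $\exp(-(x-c_\eps t-y)^{-2})$ has full conic support, but it is flat everywhere, so its set $\Lambda_\X$ is empty. The amplitude $a_\eps=x-c_\eps t-y$ has $\Lambda_\X(\phi,a)=\Lambda_\X(\phi,1)$, while $I_\phi(a)=0$. The factor $1+b$ in Theorem \ref{main}(ii) is therefore needed.
\end{example}

\begin{example}
For $\X=\Ginf$, Theorem \ref{main}(i) fails without the slow scale hypothesis, even if all derivatives of $\phi_\eps$ are locally bounded. On $\R\times\R$ take $\phi_\eps=(y^3+\eps y)\theta$. Let $a=1-\psi(\theta)$ for $\theta>0$ and $a=0$ for $\theta\le0$. Since $\partial_y\phi_\eps>0$ on the support of $a$, condition \eqref{Lambda} holds at $(0,-1)$. Modulo $\Ginf$, however, $T=I_\phi(a)$ is represented by
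\[
\frac{i}{2\pi}\,\frac1{y^3+\eps y+i0}=\frac{i}{2\pi\eps}\Big(\frac1{y+i0}-\frac{y}{y^2+\eps}\Big).
\]
For $\xi<0$ the Fourier transform of the bracket is $-i\pi e^{-\sqrt\eps|\xi|}$. If $\chi(0)=1$, it follows that $\eps\,|\widehat T^\chi_\eps(-\eps^{-1/2})|\to1/(2e)$. By \eqref{test}, $(0,-1)\in\WF_{\Ginf}T$.
\end{example}

\begin{example}
The equality in Theorem \ref{main}(ii) does not extend to all non-classical amplitudes. On $\R\times\R^2$ take the slow scale phase function $\phi_\eps=y|\theta|+\eps\theta_2$. Let $a_\eps=\sigma(\eps^{3/2}\theta)$, where $\sigma\in\Cc(\{\theta_1>0\})$ and $\sigma(1,0)=1$. At $y=0$, $\theta=(\eps^{-3/2},0)$ we have $a_\eps=1$ and $|\nabla_\theta\phi_\eps|=|\theta|^{-2/3}$. Hence $(0,1)\in\Lambda_{\Ginf}(\phi,a)$. But
\[
(\theta_1\partial_{\theta_2}-\theta_2\partial_{\theta_1})\phi_\eps=\eps\theta_1
\]
has size $\eps^{-1/2}$ on the support of $a_\eps$. Each integration by parts with this vector field gains a factor $\eps^{1/2}$. So $I_\phi(ba)=0$ for every regular $b\in\St^0$.
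\end{example}

\end{document}
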